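# THE CUBIC MOMENT OF QUADRATIC DIRICHLET L–SERIES WITHOUT A SQUARE FREE SIEVE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet series whose coefficients are the cubes of the central values of quadratic $L$–series is continued to $\Re(w)>\frac34$ by one shift of contour. The device is an even Euler product, used as the weight in the approximate functional equation. This gives a short proof of the weighted cubic moment formula of Diaconu, Goldfeld and Hoffstein. A large sieve for short intervals then lowers its error exponent from $\frac45$ to $\frac34$, and gives the unweighted formula with exponent $\frac9{10}$. We do not reach the unweighted exponent $0.8533\ldots$ stated by those authors, and we show that their own estimates yield only $\frac9{10}$.

## §1. Introduction

Let $d$ range over the fundamental discriminants, among which we count $d=1$, and let $\chi_d$ be the corresponding primitive real character. The mean value of $L(\frac12,\chi_d)^3$ is governed by the series
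$$Z(w)=\sum_d\frac{L(\frac12,\chi_d)^3}{|d|^w}.\tag{1.1}$$
This is the value at $s=\frac12$ of a double Dirichlet series with two sources of symmetry. One is the functional equation of $L(s,\chi_d)$, and the other appears when the sum over $d$ is performed first. They are hard to use together, since the first needs $d$ to be essentially square free and the second needs $d$ to run over all integers.

The first two moments of this family were found by Jutila [J], and double Dirichlet series were applied to the first moment in [G–H]. Soundararajan [So] obtained the third moment by Poisson summation. Diaconu, Goldfeld and Hoffstein [D–G–H] continued (1.1) to $\Re(w)>\frac45$. They inserted the correction polynomials of [B–F–H], continued the corrected series to $\mathbb C^2$ by a group of twelve functional equations, and sieved back to fundamental discriminants.

Later work treats smooth weights and positive discriminants divisible by $8$. Young [Y] reached the exponent $\frac34$ by a recursion on twisted moments, in which the main terms are matched by identities checked in part by computer. Diaconu and Whitehead [D–W] refined the sieve of [D–G–H] and found a secondary term of size $x^{3/4}$. Čech [C] gave a simpler argument, using Bochner's tube theorem but no correction polynomials. It yields the exponent $\frac78$.

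Our purpose is to reach $\frac34$, for all fundamental discriminants, without correction polynomials, a square free sieve, a recursion on moments, or the theory of several complex variables. Put
$$\rho_p=\frac{(1-p^{-1/2})^{-3}+(1+p^{-1/2})^{-3}}2+\frac1p,\qquad a_3=\prod_p\frac{(1-1/p)^6}{1+1/p}\,\rho_p .$$

**Theorem 1.1.** *There are effectively computable constants $c_i,d_i$ such that, for every $\epsilon>0$,*
$$\sum_{|d|\le x}L(\tfrac12,\chi_d)^3\Big(1-\frac{|d|}x\Big)=\frac12\cdot\frac{6a_3}{\pi^2}\cdot\frac{x(\log x)^6}{2880}+\sum_{i=0}^5c_i\,x(\log x)^i+O_\epsilon\big(x^{\frac34+\epsilon}\big),\tag{1.2}$$
$$\sum_{|d|\le x}L(\tfrac12,\chi_d)^3=\frac{6a_3}{\pi^2}\cdot\frac{x(\log x)^6}{2880}+\sum_{i=0}^5d_i\,x(\log x)^i+O_\epsilon\big(x^{\frac9{10}+\epsilon}\big).\tag{1.3}$$

Theorem 1.1 of [D–G–H] states these formulae with the exponents $\frac45$ and $\theta=\frac1{36}(47-\sqrt{265})=0.8533\ldots$. Thus its first part is recovered and sharpened, but **its second part, with the exponent $\theta$, is not proved here.**

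**Remark:** The argument of [D–G–H] does not give $\theta$ either. Its final error term, (4.62) in the arXiv version, has the four exponents
$$e_1=1-\gamma,\quad e_2=\frac{1+\theta_0}2,\quad e_3=\frac{9\alpha}2,\quad e_4=\frac{3-\theta_0}2-\alpha+\gamma(\beta-2+\theta_0),$$
where $\gamma>0$ and $\beta>2-\theta_0$. The parameters chosen there make $e_1=e_2=e_3=\theta$, but they make $e_4\approx0.957$. For every admissible choice we have $e_2+\frac29e_3+e_4\ge2$, so one of the exponents is at least $\frac9{10}$. This value is approached at $\theta_0=\frac45$, $\alpha=\frac15$, $\gamma=\frac1{10}$, $\beta\to\frac65$. Hence (1.3) is what that argument gives once the optimization is corrected. The stated estimate is presumably true, since on the generalized Lindelöf hypothesis §3.2 gives the exponent $\frac56$.

The idea of the proof is as follows. An approximate functional equation may be weighted by any even function equal to $1$ at the origin, and this function is allowed to depend on $d$ and $w$. We choose an Euler product which supplies the missing non-square-free integers. The sum over $d$ then becomes a Dirichlet $L$–series, and one use of its functional equation continues $Z(w)$. This is done in Section 2, which by itself proves the weighted formula of [D–G–H]. Section 3 is needed only for the exponent $\frac34$ and for (1.3).

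Several ingredients are borrowed. Dualizing the sum over $d$ and recognizing the cube of an $L$–series is due to Soundararajan [So], and is done by a functional equation in [C]. Weights which vanish at unwanted poles are used in [Y]. The aim of completing the sum over $d$ by local factors comes from [G–H] and [B–F–H]. Section 3.1 adapts Heath-Brown's proof of his large sieve [H–B], and the Cauchy–Schwarz step which removes the weight in §3.2 is from [D–G–H]. We have not met the weight (2.6) or Proposition 3.1 in the literature.

## §2. The weighted cubic moment

### §2.1 Notation and tools

A star restricts a sum to odd square free positive integers, and $\|b\|^2=\sum|b_m|^2$. Apart from textbook facts, we use only Theorems 1 and 2 of Heath-Brown [H–B]:
$$\sum_{n\le N}^*\Big|\sum_{m\le M}^*b_m\Big(\frac nm\Big)\Big|^2\ll_\epsilon(MN)^\epsilon(M+N)\|b\|^2,\tag{2.1}$$
$$\sum_{|d|\le K}|L(\tfrac12+it,\chi_d)|^4\ll_\epsilon\big(K(1+|t|)\big)^{1+\epsilon}.\tag{2.2}$$

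Fix $0<\delta<\frac18$, on which implied constants may depend. By (2.2) and Hölder's inequality,
$$\mathcal L(t):=\sum_d\frac{|L(\frac12+it,\chi_d)|^3}{|d|^{1+\delta/2}}\ll(1+|t|)^{\frac34+\delta}.\tag{2.3}$$
In particular, (1.1) converges absolutely for $\Re(w)>1$. Moving the contour in $\int_{(2)}L(u+z,\chi_d)^3e^{z^2}dz/z$ to $\Re(u+z)=\frac12$ gives
$$|L(u,\chi_d)|^3\ll1+\int_{-\infty}^\infty|L(\tfrac12+i\Im(u)+iy,\chi_d)|^3e^{-y^2}dy\tag{2.4}$$
for $\Re(u)\ge\frac12+\frac\delta3$, provided $|u-1|\ge\delta$ when $d=1$.

Write $d=\eta q$, with $\eta\in\{\pm1,\pm4,\pm8\}$ and $q$ odd, positive and square free. Whether $\eta q$ is a fundamental discriminant depends only on $\eta$ and $q\bmod8$, and so do $\chi_d(-1)$ and $\chi_d(2)$. This divides the discriminants into sixteen classes. For each of the three values of $\chi_d(2)$, the sum of $1/|\eta|$ over the corresponding classes equals $2$.

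We fix a class, say $q\equiv c\pmod 8$, and put
$$Z_{\eta,c}(w)=\sum_{q\equiv c\ (8)}^*L(\tfrac12,\chi_{\eta q})^3q^{-w},\qquad\text{so that}\qquad Z(w)=\sum_{\eta,c}|\eta|^{-w}Z_{\eta,c}(w).$$
For the rest of Section 2, $p$ denotes an odd prime, and a subscript $2$ on $L$ or $\zeta$ means that the Euler factor at $2$ is omitted. Given complex $z$ and $w$, we always write
$$s=\tfrac12+z,\qquad v=w-\tfrac32z,\qquad u=w-\tfrac12z=s+v-\tfrac12.$$

If $\chi_d(-1)=(-1)^\kappa$ with $\kappa\in\{0,1\}$, the function
$$\Lambda_d(z)=(1-4z^2)\Big(\frac{|d|}\pi\Big)^{z/2}\frac{\Gamma(\frac{s+\kappa}2)}{\Gamma(\frac14+\frac\kappa2)}L(s,\chi_d)$$
is entire and even, and $\Lambda_d(0)=L(\frac12,\chi_d)$. We have
$$\Lambda_d(z)^3=F(z)\,q^{3z/2}L_2(s,\chi_d)^3,$$
where $F$ depends only on the class. It is holomorphic for $\Re(z)>-\frac12$, and is $O(e^{-2|\Im(z)|})$ in closed vertical strips there. Since $F(0)=(1-\chi_d(2)2^{-1/2})^{-3}$,
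$$\sum_{\eta,c}\frac{F(0)}{|\eta|}=4\rho_2.\tag{2.5}$$

### §2.2 An even weight

For $\xi\in\{0,\pm1\}$ let
$$h_p(z)=h_p(z;\xi)=\frac{(1-\xi p^{-\frac12-z})^3}{p^{2w-3z}-1},$$
and define
$$G_d(z)=\prod_p\big(1+h_p(z)+h_p(-z)-2h_p(0)\big),\qquad\xi=\chi_d(p).\tag{2.6}$$
The term $h_p(z)$ stands for the missing integers $p^2d,p^4d,\ldots$. The other two terms make $G_d$ even, with $G_d(0)=1$.

Any function on $\{0,\pm1\}$ is a quadratic polynomial, so we may write
$$f_p(\xi):=\frac{1+h_p(-z)-2h_p(0)}{(1-\xi p^{-s})^3}-1=A_p\xi+B_p\xi^2+C_p.$$
For $\Re(z)\ge0$ and $\Re(w)\ge\frac34$, both $h_p(-z)$ and $h_p(0)$ are $O(p^{-2\Re(w)})$. Hence
$$A_p-3p^{-s},\ \ B_p,\ \ C_p\ \ll\ p^{-2\Re(s)}+p^{-2\Re(w)}.\tag{2.7}$$
As $h_p(z)(1-\xi p^{-s})^{-3}=(p^{2v}-1)^{-1}$, the Euler factor of $L_2(s,\chi_d)^3G_d(z)$ at $p$ is
$$\frac1{1-p^{-2v}}+f_p(\chi_d(p)).\tag{2.8}$$
We also use the even polynomial
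$$P(z)=\big((w-1)^2-\tfrac14z^2\big)^3=(u-1)^3\big(w-1+\tfrac12z\big)^3.$$

Suppose that $\Re(w)\ge5$. Then $G_d$ is holomorphic and bounded in the strip $|\Re(z)|\le\frac23(\Re(w)-2)$, whose right edge is the line $\Re(v)=2$. Cauchy's theorem and evenness give
$$(w-1)^6L(\tfrac12,\chi_d)^3=\frac1{\pi i}\int_{\Re(v)=2}P(z)\Lambda_d(z)^3G_d(z)\frac{dz}z,$$
with $z$ moving upward. We multiply by $q^{-w}$ and sum, detecting $q\equiv c$ by the four characters $\psi\bmod8$. By (2.8),
$$(w-1)^6Z_{\eta,c}(w)=\sum_\psi\frac{\psi(c)}{4\pi i}\int_{\Re(v)=2}P(z)F(z)D_\psi(z,w)\frac{dz}z,\tag{2.9}$$
where
$$D_\psi(z,w)=\sum_q^*\frac{\psi(q)}{q^v}\prod_p\left(\frac1{1-p^{-2v}}+f_p\Big(\Big(\frac{\eta q}p\Big)\Big)\right).$$
Here $\Re(s)\ge\frac52$, and everything converges absolutely.

**Proposition 2.1.** *Let $\psi_n=\psi\cdot(\frac\cdot n)$, let $A(n)=\prod_{p|n}A_p$, and put*
$$Q_p(\xi)=1+(1-p^{-2v})C_p+(1-\xi p^{-v})B_p.$$
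*For $\Re(w)\ge5$ and $\Re(v)=2$,*
$$D_\psi(z,w)=\sum_n^*A(n)\Big(\frac\eta n\Big)L(v,\psi_n)\prod_{p\nmid n}Q_p(\psi_n(p)).\tag{2.10}$$
*This continues $D_\psi$, as a function of $z$, to the strip $-\delta\le\Re(v)\le2$, with polynomial growth. The only possible pole is at $v=1$, and it comes from $n=1$ with $\psi$ principal.*

**Proof:** Multiply out the product defining $D_\psi$, and let $n$ be the product of the primes at which the term $A_p\xi$ is taken. These primes give $A(n)(\frac\eta n)(\frac qn)$. For fixed $n$ the sum over $q$ is an Euler product. With $y=\psi_n(p)p^{-v}$, its factor at $p\nmid n$ is
$$\Big(\frac1{1-y^2}+B_p+C_p\Big)+y\Big(\frac1{1-y^2}+C_p\Big)=\frac{Q_p(\psi_n(p))}{1-y}.$$
This proves (2.10). In the strip we have $\Re(s)\ge\frac52$. By (2.7), the products of the $Q_p$ are bounded and $A(n)\ll n^{-5/2+\epsilon}$. Also $L(v,\psi_n)\ll n(1+|v|)$ away from the pole, and the remaining assertions follow. ∎

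**Proposition 2.2.** *Fix $v$ with $\Re(v)=-\delta$, and regard $z=\frac23(w-v)$ as a function of $w$. Then $(u-1)^3D_\psi(z,w)$ continues holomorphically to $\Re(w)>\frac34+\delta$, and there*
$$D_\psi(z,w)\ll(1+|v|)^{\frac12+\delta}\sum_d\frac{|L(u,\chi_d)|^3}{|d|^{1+\delta/2}}.\tag{2.11}$$

**Proof:** In this half plane $\Re(s)>1$ and $\Re(u)=\frac13(2\Re(w)-\delta)>\frac12+\frac\delta3$. The right side of (2.7) is $O(p^{-3/2-2\delta})$, so
$$A_p\,p^{\frac12-v}=3p^{-u}+O(p^{-1-\delta}),\qquad Q_p(\pm1)=1+O(p^{-3/2}).\tag{2.12}$$
We may therefore write
$$\frac{Q_p(\xi)}{1-\xi p^{v-1}}=\alpha_p+\beta_p\xi\quad(\xi=\pm1),\qquad\text{with}\quad\alpha_p-1,\ \beta_p\ll p^{-1-\delta}.$$
Put $\beta(k)=\prod_{p|k}\beta_p$, so that $\beta(k)\ll k^{-1-\delta/2}$ for odd square free $k$.

The character $\psi_n$ is induced by a primitive real character of conductor $n\cdot\operatorname{cond}(\psi)$. For given $\psi$, the values of that character at $-1$ and $2$ depend only on $n\bmod8$. Expanding in the characters of $n\bmod 8$, we can write the functional equation as
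$$\Big(\frac\eta n\Big)L(v,\psi_n)=n^{\frac12-v}L(1-v,\psi_n)\sum_{j=\pm1,\pm2}Y_j(v)\Big(\frac jn\Big),$$
where $Y_j(v)\ll(1+|v|)^{1/2+\delta}$ is independent of $n$. Moreover,
$$L(1-v,\psi_n)\prod_{p\nmid n}Q_p(\psi_n(p))=\sum_k^*\beta(k)\psi(k)\Big(\frac kn\Big)\prod_{p\nmid kn}\alpha_p.$$
Insert these in (2.10). For $\Re(w)\ge5$ the double sum converges absolutely, and summing first over $n$ gives
$$D_\psi(z,w)=\sum_jY_j(v)\sum_k^*\beta(k)\psi(k)\prod_{p\nmid k}\Big(\alpha_p+\Big(\frac{jk}p\Big)A_p\,p^{\frac12-v}\Big).$$

Let $d\in\{jk,4jk\}$ be the fundamental discriminant attached to $jk$. Each $d$ occurs once. By (2.12), the last product equals $L_2(u,\chi_d)^3$ times an Euler product with factors $1+O(p^{-1-2\delta/3})$. That Euler product is holomorphic and bounded for $\Re(w)>\frac34+\delta$, uniformly in $d$ and $v$. By (2.3) and (2.4), the sum over $d\ne1$ converges locally uniformly in this half plane. The term $d=1$ has at most a triple pole at $u=1$. This gives the continuation and (2.11). ∎

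### §2.3 The analytic continuation of $Z(w)$

**Theorem 2.3.** *The function $Z(w)$ is holomorphic for $\Re(w)>\frac34$ apart from a pole at $w=1$, where*
$$\lim_{w\to1}(w-1)^7Z(w)=\frac14\cdot\frac{6a_3}{\pi^2}.$$
*For $\frac34+\delta<\nu\le\frac98$ and $|t|\ge1$,*
$$Z(\nu+it)\ll|t|^{\frac12+\delta}\Big(1+\int_{-\infty}^\infty\mathcal L(t+y)e^{-|y|}dy\Big)\ll|t|^{\frac54+2\delta}.\tag{2.13}$$

**Proof:** With $\Re(w)\ge5$, move the contour in (2.9) to the right, as far as $\Re(v)=-\delta$. We cross only the pole $v=1$, which lies at $z_0=\frac23(w-1)$. There $P(z_0)=8z_0^6$, and $\zeta_2(v)$ has residue $-\frac13$ in $z$. Hence
$$(w-1)^6Z_{\eta,c}(w)=\frac{2z_0^6F(z_0)}{w-1}\prod_pQ_p(1)\Big|_{z=z_0}+\sum_\psi\frac{\psi(c)}{4\pi i}\int_{\Re(v)=-\delta}P(z)F(z)D_\psi(z,w)\frac{dz}z.\tag{2.14}$$

Parametrize the integrals by $v$. Since $P$ contains the factor $(u-1)^3$ and $F$ decays exponentially, Proposition 2.2 shows that they are holomorphic for $\Re(w)>\frac34+\delta$. In the range of (2.13) we have $\Re(u)\le\frac34$ and $P(z)\ll|w-1|^6(1+|z|)^6$. So, by (2.11), (2.4) and (2.3), their contribution to $Z$ satisfies (2.13).

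It remains to examine the first term of (2.14). At $v=1$,
$$Q_p(1)=1+\Big(1-\frac1p\Big)\Big(\frac{f_p(1)+f_p(-1)}2+\frac{f_p(0)}p\Big).\tag{2.15}$$
Let $\Re(w)>\frac34+\delta$, so that $s=\frac12+z_0$ has real part greater than $\frac13$. Both $h_p(0)$ and $h_p(-z_0)$ are $O(p^{-1-\delta})$. Indeed, for $\Re(z_0)\ge0$ this was noted before (2.7), and otherwise $h_p(-z_0)$ has a bounded numerator and the denominator $p^{4w-2}-1$. Consequently
$$Q_p(1)=1+6p^{-1-2z_0}+O(p^{-1-\delta}).$$
Thus $\prod_pQ_p(1)$ is $\zeta_2(1+2z_0)^6$ times a bounded holomorphic function. The first term of (2.14) therefore has at most a simple pole at $w=1$, has no other pole, and is bounded in the range of (2.13).

At $w=1$ we have $z_0=0$ and $f_p(\xi)=(1-\xi p^{-1/2})^{-3}-(1-p^{-2})^{-1}$. Then (2.15) gives $Q_p(1)=(1-1/p)\rho_p$. Also $z_0\zeta_2(1+2z_0)\to\frac14$. Summing over the classes with (2.5), we find
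$$\lim_{w\to1}(w-1)^7Z(w)=2\cdot4^{-6}\cdot4\rho_2\prod_{p>2}\Big(1-\frac1p\Big)^7\rho_p=\frac14\prod_{p\ge2}\Big(1-\frac1p\Big)^7\rho_p=\frac14\cdot\frac{6a_3}{\pi^2}.$$
As $\delta$ is arbitrarily small, the theorem follows. ∎

The weighted formula of [D–G–H] is now immediate. By (2.13) and the Phragmén–Lindelöf principle, $Z(\nu+it)\ll|t|^{5(1-\nu)+\epsilon}$ for fixed $\frac34<\nu\le1$ and $|t|\ge1$. In
$$\sum_{|d|\le x}L(\tfrac12,\chi_d)^3\Big(1-\frac{|d|}x\Big)=\frac1{2\pi i}\int_{(2)}\frac{Z(w)x^w}{w(w+1)}\,dw\tag{2.16}$$
we may therefore move to any line $\Re(w)=\nu\in(\frac45,1)$, on which the integral converges absolutely. Since $4\cdot6!=2880$, the residue at $w=1$ is the main term of (1.2). Its coefficients are effectively computable from (2.14), because all the estimates used are effective. This proves (1.2) with the error $O(x^{4/5+\epsilon})$.

## §3. The unweighted cubic moment

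### §3.1 A large sieve for short intervals

**Proposition 3.1.** *Let $M,N,T\ge1$, and let $I\subset(0,N]$ be an interval of length at most $H$. Then*
$$\sum_{n\in I}^*\Big|\sum_{m\le M}^*b_m\Big(\frac nm\Big)\Big|^2\ll_\epsilon(MN)^\epsilon\big(H+\sqrt{MN}+M\big)\|b\|^2,\tag{3.1}$$
$$\frac1T\int_{-T}^T\sum_{m\le M}^*\Big|\sum_{n\le N}^*b_n\Big(\frac nm\Big)n^{it}\Big|^2dt\ll_\epsilon(MN)^\epsilon\Big(\frac NT+\sqrt{MN}+M\Big)\|b\|^2.\tag{3.2}$$

Here, and in (2.1), the Jacobi symbol may be inverted after splitting into classes mod $4$. When the outer variable is the upper entry it may also be even and square free, since $(\frac2\cdot)$ can be absorbed in the coefficients.

**Proof:** Put $S(n)=\sum^*_{m\le M}b_m(\frac nm)$ for all $n\ge1$. Let $\lambda$ be the infimum of the exponents $\lambda'\ge0$ for which
$$\sum_{N<n\le N+\sqrt{MN}}^*|S(n)|^2\ll N^{\lambda'}\sqrt{MN}\,\|b\|^2\qquad(1\le M\le N).\tag{3.3}$$
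By (2.1), $\lambda\le\frac12$.

Both (3.1) and (3.2) hold with an extra factor $N^\lambda$. For (3.1), apply (2.1) to $n\le M$, and cover the rest of $I$ by consecutive intervals $(y,y+\sqrt{My}\,]$. For (3.2), combine the dual of (3.1) with Gallagher's inequality [Ga, Theorem 1],
$$\int_{-T}^T\Big|\sum_nc_nn^{it}\Big|^2dt\ll T^2\int_0^\infty\Big|\sum_{y<n\le ye^{1/T}}c_n\Big|^2\frac{dy}y.$$

So it suffices to prove $\lambda=0$. We shall show that $N^{\lambda'}$ in (3.3) can be replaced by $N^\epsilon M^\lambda$. By (2.1) it can also be replaced by $N^\epsilon(N/M)^{1/2}$. The smaller of these is at most $N^{\epsilon+\lambda/(1+2\lambda)}$. Hence $\lambda\le\lambda/(1+2\lambda)$, which forces $\lambda=0$.

We suppress factors $N^{O(\epsilon)}$ from now on. Put $U=\sqrt{N/M}$, so that $\sqrt{MN}=N/U=MU$. We may assume that $\|b\|=1$, and that $b$ is supported on odd square free $m\in(M_0,2M_0]$ in one class mod $4$.

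*Step 1: a majorant.* Let $\mathcal N$ be the set of integers $ka^2$ with $k$ square free and $k>M$, and let $W_U(y)=y^{-1/2}e^{-U^2\log^2y}$. The left side of (3.3) is
$$\ll\sum_{n\in\mathcal N}W_U(n/N)|S(n)|^2.$$
Since $W_1(y)\ll y^{-1-\epsilon}$, applying (2.1) for each $a$ gives
$$U^{-1}\sum_{n\in\mathcal N}W_1(n/N)|S(n)|^2\ll N/U.$$
We may therefore replace $W_U$ by $W=W_U-U^{-1}W_1$. Its Mellin transform
$$\widetilde W(w)=\frac{\sqrt\pi}U\Big(e^{(w-\frac12)^2/4U^2}-e^{(w-\frac12)^2/4}\Big)$$
vanishes at $w=\frac12$. With $w=\sigma+it$, it is $O(U^{-1}e^{-t^2/4U^2})$ in vertical strips. We must estimate
$$\frac1{2\pi i}\int_{(2)}\widetilde W(w)N^w\sum_{m,m'}b_m\overline{b_{m'}}\sum_{n\in\mathcal N}\Big(\frac n{mm'}\Big)n^{-w}\,dw.$$

*Step 2: the functional equation.* Write $m=gm_1$ and $m'=gm_2$ with $(m_1,m_2)=1$. Then $\chi=(\frac\cdot{m_1m_2})$ is even and primitive, and the sum over $n$ equals
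$$L(w,\chi)\sum_{j|g}\frac{\mu(j)\chi(j)}{j^w}\;-\;\zeta(2w)\prod_{p|gm_1m_2}(1-p^{-2w})\sum_{\substack{k\le M\\(k,g)=1}}\frac{\mu^2(k)\chi(k)}{k^w}.\tag{3.4}$$
Move to $\sigma=-\epsilon$. The pole at $\frac12$ is cancelled by $\widetilde W$. The pole at $1$ occurs only for $m=m'$, and contributes $O(N/U)$. On the new line, with $X(w)=\zeta(w)/\zeta(1-w)$,
$$L(w,\chi)=X(w)\zeta(2-2w)(m_1m_2)^{\frac12-w}\sum_{e_1|m_1}\sum_{e_2|m_2}\sum_{k\ge1}\frac{\mu(e_1)\mu(e_2)\mu^2(k)\chi(k)}{(ke_1^2e_2^2)^{1-w}}.\tag{3.5}$$

After inserting (3.5), remove the condition $(m_1,m_2)=1$ by $\sum_{\ell|(m_1,m_2)}\mu(\ell)$. For fixed $g,\ell,j$ the variables $m_1,m_2$ are then separated. By the divisor bound, it suffices to show that each triple $g,\ell,j$ contributes
$$\ll M^\lambda\sqrt{MN}\,\mathcal B,\qquad\text{where}\quad\mathcal B=\sum_{g\ell|m}|b_m|^2.$$
For the second term of (3.4), we use Cauchy–Schwarz, (2.1) and $\zeta(2w)\ll(1+|t|)^{1/2+2\epsilon}$. The result is $O(MU^{1/2}\mathcal B)$, which is acceptable.

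*Step 3: the dual sum.* Split (3.5) into dyadic blocks $k\asymp K$, $e_i\asymp E_i$. Put $J=KE_1^2E_2^2$ and $Y=M_0/g$, so that $m_i\asymp Y\le M$. Each block is a finite sum, so its contour may be moved to any line $-\epsilon\le\sigma\le1-\epsilon$. There, by the convexity bound for $\zeta$,
$$\widetilde W(w)X(w)\zeta(2-2w)\ll U^{-1}e^{-t^2/4U^2}(1+|t|)^{\max(\frac12-\sigma,0)+\epsilon}.\tag{3.6}$$
The sum over $k,m_1,m_2$ in a block is $\sum_{k\asymp K}\mu^2(k)k^{w-1}V_1V_2$, where
$$V_1=\sum_{e\asymp E_1}^*\mu(e)\Big(\frac{jk}e\Big)e^{w-\frac32}\sum_{r:\ \ell|er}^*b_{ger}\Big(\frac{jk}r\Big)r^{\frac12-w},$$
and $V_2$ is formed in the same way from $E_2$ and $\overline b$.

Apply Cauchy–Schwarz in $e$. Then apply (3.2) to the sum over $r\asymp Y/E_i$, where the extra factor is $O(M^\lambda)$. For $T\ge U$ this gives
$$\frac1T\int_{-T}^T\sum_{k\asymp K}\mu^2(k)|V_i|^2dt\ll K^{\epsilon/2}M^\lambda\mathcal B\,Y^{1-2\sigma}E_i^{4\sigma-4}\cdot E_i\Big(\frac Y{E_iU}+\sqrt{\frac{KY}{E_i}}+K\Big).$$
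Now $KE_i\le J$. So, by (3.6) and Cauchy–Schwarz, the block contributes $\ll J^{\epsilon/2}M^\lambda\mathcal B$ times
$$N^\sigma Y^{1-2\sigma}J^{\sigma-1}U^{\max(\frac12-\sigma,0)}\Big(\frac YU+\sqrt{JY}+J\Big).\tag{3.7}$$
We choose $\sigma$ according to which term in the bracket is largest.

- If $J\le Y/U^2$, take $\sigma=1-\epsilon$. Then (3.7) is $\ll N/U$.
- If $Y/U^2<J\le Y$, take $\sigma=\frac12$. Then (3.7) is $\ll\sqrt{NY}$.
- If $J>Y$, take $\sigma=-\epsilon$. Then (3.7) is $\ll YU^{1/2}J^{-\epsilon}$.

Each of these is at most $\sqrt{MN}$, and the factor $J^{-\epsilon}$ makes the sum over the blocks converge. This is the required bound. ∎

### §3.2 Mean values and the proof of Theorem 1.1

**Proposition 3.2.** *For $x^{3/4}\le H\le x$ and $K,T\ge1$,*
$$\sum_{x<|d|\le x+H}L(\tfrac12,\chi_d)^2\ll_\epsilon Hx^\epsilon,\qquad\int_{-T}^T\sum_{|d|\le K}|L(\tfrac12+it,\chi_d)|^3dt\ll_\epsilon K^{1+\epsilon}T^{\frac54+\epsilon}.$$

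**Proof:** Let $|d|\le K$, $|t|\le T$ and $N=(KT)^{1/2+\epsilon}$. Truncate the approximate functional equation [I–K, Theorem 5.3 and Proposition 5.4] at $N$, and write its cutoff function as a Mellin integral. This gives
$$L(\tfrac12+it,\chi_d)\ll1+(KT)^\epsilon\int_{-\infty}^\infty\Big|\sum_{n\le N}\frac{\chi_d(n)}{n^{\frac12+\epsilon+it+iy}}\Big|e^{-|y|}dy.$$
For $\ell=1,2$ we may therefore replace $|L|^{2\ell}$ by $|\sum_{n\le N^\ell}c_n\chi_d(n)n^{-1/2-it}|^2$, with bounded $c_n$ independent of $d$ and $t$.

Write $n=rn'$, where $n'$ is odd and square free and $r$ is a square or twice a square. Minkowski's inequality in $r$ costs only a power of $\log 2N$. With $d=\eta q$ and $\eta$ fixed, Proposition 3.1 then applies to the variables $q$ and $n'$.

For $\ell=1$, $t=0$, $T=1$ and $K=2x$, (3.1) gives the first estimate. For $\ell=2$, (3.2) gives
$$\int_{-T}^T\sum_{|d|\le K}|L(\tfrac12+it,\chi_d)|^4dt\ll(KT)^\epsilon KT^{3/2}.$$
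The corresponding second moment is $O((KT)^{1+\epsilon})$. This follows from (3.2) if $K\ge T$. If $K<T$ it follows by applying, for each $d$, the mean value theorem $\int_{-T}^T|\sum_{n\le N}b_nn^{it}|^2dt\ll(T+N)\|b\|^2$. Cauchy–Schwarz now gives the second estimate. ∎

We can now finish the proof of Theorem 1.1. Fix $\nu\in(\frac34,1)$. By (2.13) and Proposition 3.2,
$$\int_{-T}^T|Z(\nu+it)|\,dt\ll T^{\frac74+\epsilon}.\tag{3.8}$$
The pointwise bound in (2.13) allows us to move the contour in (2.16) to $\Re(w)=\nu$, and by (3.8) the integral converges absolutely there. Taking $\nu$ close to $\frac34$ proves (1.2).

Next let $x^{3/4}\le H\le x$. Multiply (2.16) by $x$ and form the difference quotient between $x$ and $x+H$. We obtain
$$\sum_{|d|\le x}L(\tfrac12,\chi_d)^3=\frac1{2\pi i}\int_{(2)}Z(w)\frac{(x+H)^{w+1}-x^{w+1}}{Hw(w+1)}\,dw+O\Big(\sum_{x<|d|\le x+H}|L(\tfrac12,\chi_d)|^3\Big).$$
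By Cauchy–Schwarz, (2.2) and Proposition 3.2, the last sum is $O(x^{1/2+\epsilon}H^{1/2})$.

Move the contour to $\Re(w)=\nu$. The residue at $w=1$ is
$$\operatorname*{Res}_{w=1}\frac{Z(w)x^w}w+O\big(H(\log x)^6\big),$$
which supplies the main term of (1.3). On the new line the factor multiplying $Z(w)$ is
$$\ll x^\nu\min\Big(\frac1{|w|},\ \frac x{H|w|^2}\Big),$$
so (3.8) bounds the integral by $x^\nu(x/H)^{3/4+\epsilon}$. With $\nu$ close to $\frac34$, the total error is
$$\ll x^\epsilon\Big(x^{\frac12}H^{\frac12}+x^{\frac34}(x/H)^{\frac34}\Big).$$
The choice $H=x^{4/5}$ gives (1.3), and Theorem 1.1 is proved. ∎

**Remark:** On the generalized Lindelöf hypothesis, $\mathcal L(t)\ll(1+|t|)^\epsilon$ and the short sum is $O(Hx^\epsilon)$. The total error then becomes $x^\epsilon(H+x^{3/4}(x/H)^{1/2})$, which is $O(x^{5/6+\epsilon})$ at $H=x^{5/6}$.
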